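\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\dist}{\mathrm{dist}}

\title{A short proof of the Hu--Ou theorems on closed characteristics\\
on compact convex hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
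Let $\Sigma\subset\R^{2n}$, $n\ge2$, be a $C^2$ compact convex hypersurface with finitely many prime closed characteristics. Hu and Ou proved that two of them are elliptic, and that $\varrho_n(\Sigma)\ge[\frac n2]+1$ of them have mean indices with pairwise irrational ratios. We give a short proof of both statements, starting from the Ekeland--Hofer theorem and the standard index iteration formula. The first comes from a parity observation, and the second from the discreteness of a cyclic subgroup of $\R$. The proof also shows that the two elliptic orbits can be chosen with an irrational ratio of mean indices.
\end{abstract}

\section{Introduction and main results}

Let $\cH(2n)$ be the set of compact $C^2$ hypersurfaces in $\R^{2n}$ which bound a strictly convex neighborhood of the origin. As in \cite{LoZ}, whose setting is used in \cite{HuO}, strict convexity includes non-vanishing Gaussian curvature. Given $\Sigma\in\cH(2n)$ with gauge function $j$, fix $\alpha\in(1,2)$ and put $H_\alpha=j^\alpha$. A \emph{closed characteristic} is a solution $(\tau,x)$, $\tau>0$, of
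\begin{equation}\label{ham}
\dot x(t)=JH_\alpha'(x(t)),\qquad x(t)\in\Sigma,\qquad x(\tau)=x(0),
\end{equation}
where $J$ is the standard symplectic matrix. It is \emph{prime} if $\tau$ is its minimal period. We identify prime closed characteristics with the same image, write $\cT(\Sigma)$ for the resulting set, and write $\tau_x$ for the minimal period of $x\in\cT(\Sigma)$.

Linearizing (\ref{ham}) along $x$ gives a path $\gamma_x:[0,\tau_x]\to\Sp(2n)$ starting at the identity. The eigenvalues of $M_x=\gamma_x(\tau_x)$ are the \emph{Floquet multipliers} of $x$, and $x$ is \emph{elliptic} if they all lie on the unit circle $\U$. The Maslov-type index, nullity and mean index of the $m$-th iterate of $x$ are denoted by $i(x,m)$, $\nu(x,m)$ and $\hat i(x,m)$; see Section 4.

Closed characteristics exist by the work of Rabinowitz \cite{Rab} and Weinstein \cite{Wei}. An elliptic one was found by Ekeland \cite{Eke1} under a pinching condition, and by Dell'Antonio, D'Onofrio and Ekeland \cite{DDE} when $\Sigma=-\Sigma$. Long \cite{Lon2} showed that if $n=2$ and ${}^\#\cT(\Sigma)=2$, then both orbits are elliptic. For finite $\cT(\Sigma)$, Long and Zhu \cite{LoZ} obtained one elliptic orbit in every dimension. They obtained two when ${}^\#\cT(\Sigma)\le2\varrho_n(\Sigma)-2$, where $\varrho_n(\Sigma)$ is the invariant of Definition \ref{rho}. Hu and Ou \cite{HuO} removed this restriction. The first sentence below is their theorem, and the second is a by-product of our proof.

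\begin{theorem}\label{main1}
If $n\ge2$, $\Sigma\in\cH(2n)$ and $\cT(\Sigma)$ is finite, then $\Sigma$ carries two geometrically distinct elliptic closed characteristics. They can be chosen so that the ratio of their mean indices is irrational.
\end{theorem}

The model case is an ellipsoid whose $n$ frequencies have pairwise irrational ratios. It has exactly $n$ prime closed characteristics, all elliptic, and their mean indices are inversely proportional to the frequencies. The second theorem of \cite{HuO} recovers part of this picture in general.

\begin{theorem}\label{main2}
If $\Sigma\in\cH(2n)$ and $\cT(\Sigma)$ is finite, then there are $\varrho_n(\Sigma)\ge[\frac n2]+1$ elements of $\cT(\Sigma)$ such that $\hat i(x,1)/\hat i(x',1)\notin\Q$ for any two distinct ones $x,x'$.
\end{theorem}

Liu and Ou \cite{LiO} refined the method of \cite{HuO} to describe the normal forms of the two elliptic orbits. For smooth dynamically convex hypersurfaces, \c{C}ineli, Ginzburg and G\"urel \cite[Theorem D]{CGG2} proved the stronger statement that two orbits are non-degenerate and irrationally elliptic; see also \cite{LLW}. Their argument rests on the analysis of filtered symplectic homology in \cite{CGG1}. In the non-degenerate case, that analysis also shows that all ratios of mean indices of distinct prime orbits are irrational.

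The aim of this paper is a simpler proof of Theorems \ref{main1} and \ref{main2}. The proofs in \cite{HuO,LiO} use the refined form of the common index jump theorem, which involves a closed subgroup of a torus, its tangent space, and vertices of a cube. They then count the blocks of a symplectic normal form, separating rational from irrational angles. We replace these steps by two observations.
\begin{itemize}
\item The mean index of the iterate at the $k$-th minimax level is at least $2k+h$, where $2h$ is the number of multipliers off $\U$. For an even iterate, an even integer lies between these two numbers. Hence an even iterate with mean index below $2k+2$ is elliptic (Lemma \ref{parity}).
\item If two orbits have commensurable mean indices, then two of their iterates with nearly equal mean indices have equal mean indices (Lemma \ref{discrete}).
\end{itemize}

The framework is that of Long and Zhu. The monotonicity statements in Lemmas \ref{floor} and \ref{order}, the bound on $\varrho_n(\Sigma)$, and Proposition \ref{jump} are due to them, with Lemma \ref{order} going back to \cite{EkH}. We prove all of these directly, in a form close to the index recurrence of Ginzburg and G\"urel \cite{GiG}. Lemma \ref{discrete} extends the argument given in \cite{LoZ} for two rational mean indices. The idea of examining the levels $N$ and $N-1$ while controlling the sign of an approximation error comes from \cite{HuO}, and Lemma \ref{parity} takes the place of Lemma 3.1 there.

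Section 2 recalls the variational structure and derives the index estimates. Section 3 proves the two theorems, and Section 4 lists the facts quoted from index theory. Apart from those facts, we use only Theorem \ref{EH} and Dirichlet's theorem on simultaneous approximation. We write $\N=\{1,2,\dots\}$, and $[t]$ and $E(t)$ for the floor and the ceiling of $t\in\R$.

\section{Review of the variational structure and index estimates}

From now on $\cT(\Sigma)$ is finite. Each pair $(x,m)\in\cT(\Sigma)\times\N$ determines a critical point $u^x_m$ of the Clarke--Ekeland dual action functional $f$ of $H_\alpha$, with
\[
f(u^x_m)=-\Big(1-\frac\alpha2\Big)(m\tau_x)^{-\alpha/(2-\alpha)}.
\]
Let $c_k$, $k\in\N$, be the minimax values of $f$ defined by the Fadell--Rabinowitz index.

\begin{theorem}[{Ekeland--Hofer \cite{EkH}, \cite[\S V.3]{Eke2}; in this form \cite[Theorem 1.6]{LoZ}}]\label{EH}
If $\cT(\Sigma)$ is finite, then $c_1<c_2<\cdots$, and for each $k\in\N$ there is $(x,m)\in\cT(\Sigma)\times\N$ with
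\begin{equation}\label{vis}
f(u^x_m)=c_k,\qquad i(x,m)\le 2k-2+n\le i(x,m)+\nu(x,m)-1.
\end{equation}
\end{theorem}

Choose one such pair $(x_k,l_k)$ for each $k$, and put
\[
D_x=\hat i(x,1),\qquad T_k=l_k\tau_{x_k},\qquad w_k=\hat i(x_k,l_k)=l_kD_{x_k}.
\]
Since the $c_k$ increase strictly, so do the periods $T_k$.

\begin{definition}[{\cite[Definition 1.1]{LoZ}}]\label{rho}
Let $\cV_\infty$ be the set of $x\in\cT(\Sigma)$ satisfying (\ref{vis}) for infinitely many pairs $(m,k)$. Then
\[
\varrho_n(\Sigma)=\min_{x\in\cV_\infty}\left[\frac{i(x,1)+2S^+_{M_x}(1)-\nu(x,1)+n}{2}\right].
\]
\end{definition}

Taking the minimum over a larger set of orbits would only weaken Theorem \ref{main2}. Note that $x_k\in\cV_\infty$ for all large $k$.

Fix $x\in\cT(\Sigma)$. Let $S^\pm(\omega)$ and $\nu_\omega$ be the splitting numbers and the nullity of $M_x$ at $\omega\in\U$, and put $S=S^+(1)=S^-(1)$. Let $\theta_1,\dots,\theta_C$ be the list in which each $\theta\in(0,1)$ occurs $S^-(e^{2\pi\sqrt{-1}\theta})$ times, and put $a=i(x,1)+S-C\in\Z$. Theorem \ref{iter} reads
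\begin{equation}\label{ceil}
i(x,m)=ma+2\sum_{j=1}^C E(m\theta_j)-S-C,\qquad\text{hence}\qquad D_x=a+2\sum_{j=1}^C\theta_j.
\end{equation}
Let $2h_x$ be the number of multipliers of $x$ off $\U$, counted with algebraic multiplicity. Define
\[
L_x(m)=ma+2\sum_{j=1}^C[m\theta_j],\qquad
R_x(m)=\sum_{\omega^m\ne1}S^-(\omega)+\sum_{\omega^m=1}\big(\nu_\omega-S^-(\omega)\big),
\]
where $\omega$ runs over $\U$. Clearly $L_x(m)\le mD_x$, and $L_x(m)$ is even when $m$ is even.

\begin{lemma}\label{floor}
For all $x\in\cT(\Sigma)$ and $m\in\N$,
\begin{gather}
i(x,m)+\nu(x,m)=L_x(m)+R_x(m),\qquad R_x(m)\le n-1-h_x,\label{top}\\
i(x,m)+\nu(x,m)<i(x,m+1).\label{mono}
\end{gather}
Moreover $D_x>0$ and $\varrho_n(\Sigma)\ge[\frac n2]+1$.
\end{lemma}

\begin{proof}
The difference $E(m\theta)-[m\theta]$ is $0$ if $m\theta\in\Z$ and $1$ otherwise. Also $S+C=\sum_{\omega\in\U}S^-(\omega)$ and $\nu(x,m)=\sum_{\omega^m=1}\nu_\omega$. Inserting these in (\ref{ceil}) gives the identity in (\ref{top}).

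By Theorem \ref{convex}, $M_x$ is conjugate to $N_1(1,1)\diamond Q$. The first block contributes $1-1=0$ to $R_x(m)$, so we may compute $R_x(m)$ from $Q\in\Sp(2n-2)$. Both sums run over sets invariant under complex conjugation, so we may also replace $S^-$ by $\frac12(S^++S^-)$. By (\ref{krein}), the term at $\omega$ is then at most half the algebraic multiplicity of $\omega$ for $Q$. These halves add up to $n-1-h_x$, which proves (\ref{top}).

Since $E((m+1)\theta_j)\ge[m\theta_j]+1$, formula (\ref{ceil}) gives
\[
i(x,m+1)\ge L_x(m)+i(x,1)\ge L_x(m)+n.
\]
With (\ref{top}) this proves (\ref{mono}), and hence $D_x\ge1$. Finally, $\nu(x,1)-S\le R_x(1)\le n-1$, while $S\ge1$ and $i(x,1)\ge n$. Thus $i(x,1)+2S-\nu(x,1)\ge2$, which is the bound on $\varrho_n(\Sigma)$.
\end{proof}

\begin{lemma}\label{order}
We have $w_k<w_{k+1}$ for all large $k$.
\end{lemma}

\begin{proof}
By (\ref{vis}) and (\ref{ceil}), $w_k=2k+O(1)$. The positive numbers $r_k=T_k/w_k=\tau_{x_k}/D_{x_k}$ take finitely many values, and $r_{k+1}/r_k>w_k/w_{k+1}\to1$. So $r_k$ is eventually nondecreasing, hence eventually constant. From then on $w_k$ is proportional to $T_k$.
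\end{proof}

Let $\Theta_x$ be the set of $\theta\in(0,1)$ for which $e^{2\pi\sqrt{-1}\theta}$ is a multiplier of $x$. It contains $\theta_1,\dots,\theta_C$.

\begin{lemma}\label{dirichlet}
Given $y\in\cT(\Sigma)$, there are an infinite set $\cN\subset\N$ and even integers $m_x=m_x(N)$, for $x\in\cT(\Sigma)$ and $N\in\cN$, such that $m_yD_y\le2N$ and, as $N\to\infty$ in $\cN$,
\begin{equation}\label{return}
m_xD_x-2N\to0,\qquad \dist(m_x\theta,\Z)\to0\quad\text{for all }\theta\in\Theta_x.
\end{equation}
\end{lemma}

\begin{proof}
Apply Dirichlet's theorem to the finitely many numbers $1/D_x$ and $2\theta/D_x$, $\theta\in\Theta_x$. It gives integers $N_s\to\infty$ such that $\dist(N_s\xi,\Z)\to0$ for each of these numbers $\xi$.

Let $\epsilon_s$ be $N_s/D_y$ minus its nearest integer. We can arrange that $\epsilon_s\ge0$. Indeed, if this holds for infinitely many $s$, keep only those. Otherwise pass to a subsequence with $\epsilon_s<\epsilon_{s+1}<0$ and $N_{s+1}\ge2N_s$, and replace $N_s$ by $N_{s+1}-N_s$. This preserves the approximation property, and for large $s$ the new error is $\epsilon_{s+1}-\epsilon_s>0$.

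Let $\cN$ be the set of these integers, and let $m_x/2$ be the integer nearest to $N/D_x$. Then $m_x-2N/D_x\to0$, which gives (\ref{return}). The sign of the error gives $m_yD_y\le2N$.
\end{proof}

\begin{proposition}\label{jump}
If $N\in\cN$ is large and $N-\varrho_n(\Sigma)<k\le N$, then $l_k=m_{x_k}$. In particular, $l_k$ is even and $w_k=m_{x_k}D_{x_k}=2N+o(1)$.
\end{proposition}

\begin{proof}
Put $x=x_k\in\cV_\infty$ and $m=m_x$. For $\theta\in\Theta_x$, let $p(\theta)$ be the integer nearest to $m\theta$. For large $N$, (\ref{return}) gives
\[
p(\theta)-1<(m-1)\theta<p(\theta)<(m+1)\theta<p(\theta)+1.
\]
It also shows that the integer $ma+2\sum_jp(\theta_j)=mD_x+o(1)$ equals $2N$. Hence, by (\ref{ceil}),
\[
i(x,m+1)=2N+a+C-S=2N+i(x,1)>2k-2+n.
\]
Likewise $L_x(m-1)=2N-a-2C$. No multiplier other than $1$ is an $(m-1)$-th root of unity, so $R_x(m-1)=C+\nu(x,1)-S$. Therefore
\begin{align*}
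i(x,m-1)+\nu(x,m-1)&=2N-\big(i(x,1)+2S-\nu(x,1)\big)\\
&\le2N+n-2\varrho_n(\Sigma)\le2k-2+n.
\end{align*}
By (\ref{mono}), these two estimates show that no iterate of $x$ other than the $m$-th can satisfy the inequalities in (\ref{vis}).
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{lemma}\label{parity}
If $l_k$ is even and $w_k<2k+2$, then $x_k$ is elliptic.
\end{lemma}

\begin{proof}
By (\ref{vis}) and (\ref{top}), $2k-2+n\le L_{x_k}(l_k)+n-2-h_{x_k}$. Thus
\[
2k+h_{x_k}\le L_{x_k}(l_k)\le w_k<2k+2.
\]
Since $L_{x_k}(l_k)$ is even, it equals $2k$, and so $h_{x_k}=0$.
\end{proof}

\begin{lemma}\label{discrete}
If $N\in\cN$ is large and $D_x/D_{x'}\in\Q$, then $m_xD_x=m_{x'}D_{x'}$.
\end{lemma}

\begin{proof}
The difference lies in the discrete group $\Z D_x+\Z D_{x'}$ and tends to $0$ by (\ref{return}). There are only finitely many pairs $x,x'$.
\end{proof}

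\begin{proof}[\bf Proof of Theorem \ref{main1}]
We claim that for every $y\in\cT(\Sigma)$ there is an elliptic $x\in\cT(\Sigma)$ with $D_x/D_y\notin\Q$. The theorem follows by applying the claim to any orbit, and then to the elliptic orbit so obtained.

Take $\cN$ from Lemma \ref{dirichlet} for this $y$, and let $N\in\cN$ be large. Since $n\ge2$, we have $\varrho_n(\Sigma)\ge2$, so Proposition \ref{jump} applies to $k=N$ and to $k=N-1$. In particular $l_N$ and $l_{N-1}$ are even.

As $w_N<2N+2$, the orbit $x_N$ is elliptic by Lemma \ref{parity}. If $D_{x_N}/D_y\notin\Q$, we are done. Otherwise Lemmas \ref{order}, \ref{discrete} and \ref{dirichlet} give
\[
w_{N-1}<w_N=m_yD_y\le2N.
\]
Then $x_{N-1}$ is elliptic by Lemma \ref{parity}. Moreover $m_{x_{N-1}}D_{x_{N-1}}=w_{N-1}\ne m_yD_y$, so $D_{x_{N-1}}/D_y\notin\Q$ by Lemma \ref{discrete}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
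Take $\cN$ from Lemma \ref{dirichlet} for any $y$, and let $N\in\cN$ be large. By Proposition \ref{jump} and Lemma \ref{order}, the numbers
\[
m_{x_k}D_{x_k}=w_k,\qquad N-\varrho_n(\Sigma)<k\le N,
\]
are pairwise different. By Lemma \ref{discrete}, the mean indices of these $\varrho_n(\Sigma)$ orbits $x_k$ have pairwise irrational ratios. In particular the orbits are geometrically distinct. The bound $\varrho_n(\Sigma)\ge[\frac n2]+1$ is part of Lemma \ref{floor}.
\end{proof}

\section{Appendix: facts from index iteration theory}

We follow \cite{Lon1,Lon3}. For a path $\gamma:[0,\tau]\to\Sp(2n)$ from the identity to $M$ and for $\omega\in\U$, let $i_\omega(\gamma)\in\Z$ be Long's $\omega$-index, and put $\nu_\omega(M)=\dim_{\C}\ker(M-\omega I)$. With $\gamma^m$ the $m$-fold iterated path, set
\[
i(\gamma,m)=i_1(\gamma^m),\qquad \nu(\gamma,m)=\nu_1(M^m),\qquad
\hat i(\gamma,m)=\lim_{k\to\infty}\frac{i(\gamma,km)}{k}=m\,\hat i(\gamma,1).
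\]
The indices of $x\in\cT(\Sigma)$ are those of $\gamma_x$. The \emph{splitting numbers} are the one-sided jumps
\[
S_M^\pm(\omega)=\lim_{\epsilon\to0^+}i_{\omega\exp(\pm\sqrt{-1}\epsilon)}(\gamma)-i_\omega(\gamma).
\]
The symbol $\diamond$ denotes the symplectic direct sum, and $N_1(1,1)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{theorem}[{\cite[\S9.1]{Lon3}}]\label{split}
The splitting numbers depend only on the symplectic conjugacy class of $M$, vanish off its spectrum, and are additive under $\diamond$. They satisfy $S_M^+(\omega)=S_M^-(\bar\omega)$ and $S^\pm_{N_1(1,1)}(1)=1$. If $(p,q)$ is the Krein type of $\omega$ for $M$, then
\[
0\le S_M^+(\omega)\le p,\quad 0\le S_M^-(\omega)\le q,\quad
0\le\nu_\omega(M)-S_M^-(\omega)\le p,\quad 0\le\nu_\omega(M)-S_M^+(\omega)\le q.
\]
\end{theorem}

Here $p+q$ is the algebraic multiplicity of $\omega$. Adding the inequalities in pairs gives
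\begin{equation}\label{krein}
\frac{S_M^+(\omega)+S_M^-(\omega)}2\le\frac{p+q}2,\qquad
\nu_\omega(M)-\frac{S_M^+(\omega)+S_M^-(\omega)}2\le\frac{p+q}2.
\end{equation}

The next result is the Bott-type formula of \cite{Lon1}, written in terms of splitting numbers.

\begin{theorem}[{\cite[Theorem 2.1]{LoZ}}]\label{iter}
Put $C=\sum_{\omega\in\U\setminus\{1\}}S_M^-(\omega)$. For all $m\in\N$,
\[
i(\gamma,m)=m\big(i(\gamma,1)+S_M^+(1)-C\big)+2\sum_{0<\theta<1}E(m\theta)\,S_M^-(e^{2\pi\sqrt{-1}\theta})-S_M^+(1)-C.
\]
\end{theorem}

The corresponding formula $\nu(\gamma,m)=\sum_{\omega^m=1}\nu_\omega(M)$ is elementary linear algebra.

\begin{theorem}[{\cite[Corollary 1.2 and Lemma 1.3]{LoZ}}]\label{convex}
If $\Sigma\in\cH(2n)$ and $x\in\cT(\Sigma)$, then $i(x,1)\ge n$, and $M_x$ is symplectically conjugate to $N_1(1,1)\diamond Q$ for some $Q\in\Sp(2n-2)$.
\end{theorem}

\begin{thebibliography}{CGG2}

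\bibitem[CGG1]{CGG1} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures. arXiv:2410.13093.

\bibitem[CGG2]{CGG2} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, On the Hofer--Zehnder conjecture for Reeb flows without symmetry. arXiv:2611.17542.

\bibitem[DDE]{DDE} G. Dell'Antonio, B. D'Onofrio and I. Ekeland, Les syst\`emes hamiltoniens convexes et pairs ne sont pas ergodiques en g\'en\'eral. \emph{C. R. Acad. Sci. Paris S\'er. I} 315 (1992), 1413--1415.

\bibitem[Eke1]{Eke1} I. Ekeland, An index theory for periodic solutions of convex Hamiltonian systems. \emph{Proc. Sympos. Pure Math.} 45 (1986), 395--423.

\bibitem[Eke2]{Eke2} I. Ekeland, \emph{Convexity Methods in Hamiltonian Mechanics}. Springer, Berlin, 1990.

\bibitem[EkH]{EkH} I. Ekeland and H. Hofer, Convex Hamiltonian energy surfaces and their periodic trajectories. \emph{Comm. Math. Phys.} 113 (1987), 419--469.

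\bibitem[GiG]{GiG} V. L. Ginzburg and B. Z. G\"urel, Lusternik--Schnirelmann theory and closed Reeb orbits. \emph{Math. Z.} 295 (2020), 515--582.

\bibitem[HuO]{HuO} X. Hu and Y. Ou, Stability of closed characteristics on compact convex hypersurfaces in $\R^{2n}$. \emph{J. Fixed Point Theory Appl.} 19 (2017); arXiv:1405.4057.

\bibitem[LLW]{LLW} X. Li, H. Liu and W. Wang, Two irrationally elliptic closed orbits of Reeb flows on the boundary of star-shaped domain in $\R^{2n}$. arXiv:2510.06597.

\bibitem[LiO]{LiO} L. Liu and Y. Ou, Three elliptic closed characteristics on the non-degenerate compact convex hypersurfaces in $\R^6$. arXiv:2603.12656.

\bibitem[Lon1]{Lon1} Y. Long, Bott formula of the Maslov-type index theory. \emph{Pacific J. Math.} 187 (1999), 113--149.

\bibitem[Lon2]{Lon2} Y. Long, Precise iteration formulae of the Maslov-type index theory and ellipticity of closed characteristics. \emph{Adv. Math.} 154 (2000), 76--131.

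\bibitem[Lon3]{Lon3} Y. Long, \emph{Index Theory for Symplectic Paths with Applications}. Progress in Mathematics 207, Birkh\"auser, Basel, 2002.

\bibitem[LoZ]{LoZ} Y. Long and C. Zhu, Closed characteristics on compact convex hypersurfaces in $\R^{2n}$. \emph{Ann. of Math.} 155 (2002), 317--368.

\bibitem[Rab]{Rab} P. H. Rabinowitz, Periodic solutions of Hamiltonian systems. \emph{Comm. Pure Appl. Math.} 31 (1978), 157--184.

\bibitem[Wei]{Wei} A. Weinstein, Periodic orbits for convex Hamiltonian systems. \emph{Ann. of Math.} 108 (1978), 507--518.

\end{thebibliography}

\end{document}
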